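# Conjugating trivial automorphisms of 𝒫(ω)/Fin: complete invariants, with and without CH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit complete invariants for the conjugacy of trivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ under the Continuum Hypothesis. We then show that the same classification holds in a ccc forcing extension with arbitrarily large continuum. In particular, the shift can be conjugate to its inverse when CH fails. This is impossible under $\mathsf{MA}_{\aleph_1}$.

## 1. Introduction

Let $\mathbb B=\mathcal P(\omega)/\mathrm{Fin}$. An *almost permutation* is a bijection $f$ between cofinite subsets of $\omega$. It induces the *trivial automorphism* $\alpha_f[X]=[f[X]]$ of $\mathbb B$. Let $L$ be the language of Boolean algebras with an extra function symbol $\alpha$, and put $\mathfrak A_f=(\mathbb B,\alpha_f)$. The *shift* $\sigma$ is induced by $n\mapsto n+1$. Write $\mathfrak S^+=(\mathbb B,\sigma)$ and $\mathfrak S^-=(\mathbb B,\sigma^{-1})$.

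### Previous results

Van Douwen [vD] showed that no trivial automorphism conjugates $\sigma$ to $\sigma^{-1}$. It is consistent that all automorphisms are trivial [Sh], and this follows from OCA [DFV]. Brian [Br] proved that CH makes $\sigma$ and $\sigma^{-1}$ conjugate.

Using Brian's theorem, Brian and Farah [BF] proved that, under CH, $\alpha_f$ and $\alpha_g$ are conjugate if and only if their indices have the same parity and $\mathfrak A_f\equiv\mathfrak A_g$. They showed that the same condition characterizes conjugacy in some forcing extension. They left open when $\mathfrak A_f\equiv\mathfrak A_g$ holds, and whether the parity condition is redundant.

Without CH, nontrivial automorphisms exist in Cohen models [SS, BD] and are consistent with $\mathsf{MA}_{\aleph_1}$ [Ve]. There are also consistency results on isomorphisms of ultraproducts [GS]. To my knowledge, a conjugacy between $\sigma$ and $\sigma^{-1}$ was known only under CH.

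### New results

Let $\widehat{\mathbb N}$ be the Stone space of the algebra of ultimately periodic sets of positive integers. This compact metrizable space consists of the positive integers and a copy of the profinite integers $\widehat{\mathbb Z}$. Define three invariants of $f$.

- $K(f)\subseteq\widehat{\mathbb N}$ is the set of points each of whose neighbourhoods contains the lengths of infinitely many finite cycles of $f$.
- $e(f)\in\omega\cup\{\infty\}$ is the number of *ends*. A one-sided infinite orbit has one end, and a two-sided infinite orbit has two.
- $\operatorname{par}(f)$ is the number of one-sided infinite orbits modulo 2. It equals the parity of the index $|\omega\setminus\operatorname{dom}f|-|\omega\setminus\operatorname{ran}f|$.

Concretely, $K(f)=K(g)$ means that, for all $a\ge1$ and $d\ge0$, $f$ has infinitely many cycles with length in $\{a,a+d,a+2d,\dots\}$ if and only if $g$ does.

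We use the following principle.

> **(H)** If $\bar a,\bar b$ are finite tuples from $\mathbb B$, $\varepsilon\in\{+,-\}$, and $(\mathfrak S^+,\bar a)\equiv(\mathfrak S^\varepsilon,\bar b)$, then $(\mathfrak S^+,\bar a)\cong(\mathfrak S^\varepsilon,\bar b)$.

**Theorem A.** *Let $f,g$ be almost permutations.*

1. *$\mathfrak A_f\equiv\mathfrak A_g$ if and only if $K(f)=K(g)$ and $e(f)=e(g)$.*
2. *If $\alpha_f$ and $\alpha_g$ are conjugate, then $f$ and $g$ have the same invariants $K,e,\operatorname{par}$. The converse holds under* (H), *and CH implies* (H).

**Theorem B.** *For every infinite cardinal $\kappa=\kappa^{\aleph_0}$, there is a ccc forcing of size $\kappa$ that forces $2^{\aleph_0}=\kappa$ and* (H).

In this extension, any two trivial automorphisms with the same invariants are conjugate. In particular, every trivial automorphism is conjugate to its inverse. Since equality of the invariants is absolute, we obtain the following strengthening of the main theorem of [BF].

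**Corollary.** *The following are equivalent.*

1. *$f$ and $g$ have the same invariants $K,e,\operatorname{par}$.*
2. *$\alpha_f$ and $\alpha_g$ are conjugate in some forcing extension.*
3. *They are conjugate in every forcing extension satisfying CH.*
4. *They are conjugate in ccc extensions with arbitrarily large continuum.*

Martin's Axiom cannot replace CH, even though it is consistent with nontrivial automorphisms.

**Theorem C.** *$\mathsf{MA}_{\aleph_1}$ implies that $\sigma$ and $\sigma^{-1}$ are not conjugate.*

Theorem A answers the three questions in [BF, §7].

- Parity is not first-order, as conjectured there. Both parities occur with $K=\emptyset$ and $e=\infty$.
- For permutations with only finite cycles, the residues of the cycle lengths determine the theory if the lengths tend to infinity. They do not in general: compare the lengths $1,1,\dots$ with the lengths $i!+1$.
- The lengths $(2i)!$ and $(2i+1)!$ give the same theory. So do two increasing sequences of primes that are eventually congruent modulo every $d$.

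## 2. The shift and finite automata

A *real* is a subset of $\omega$, and $=^*$ is equality modulo finite sets. MSO is monadic second-order logic over $(\omega,<)$. We read tuples of reals as infinite words, and code finite-valued sequences by their fibres. An *operation* is a function $\mathcal P(\omega)^n\to\mathcal P(\omega)$ that is MSO-definable without parameters. We use two classical facts.

**(F1)** (Büchi [Bü], McNaughton [Mc]) Every MSO formula is effectively equivalent to a nondeterministic Büchi automaton and to a deterministic Muller automaton. A satisfiable formula without parameters is satisfied by ultimately periodic reals.

**(F2)** (Siefkes [Si]; see also [LS]) For every MSO formula $\varphi(v,\bar w)$ there is an operation $t$ such that $\exists v\,\varphi(v,\bar w)$ implies $\varphi(t(\bar w),\bar w)$.

Each $L$-formula, interpreted in $\mathfrak S^\pm$, translates into an MSO formula about representatives. By (F1), MSO truth is absolute between transitive models of ZFC. So forcing extends $\mathfrak S^\pm$ elementarily, and both elementarity of maps and algebraic closure $\operatorname{acl}$ are absolute. The structures $\mathfrak S^+$ and $\mathfrak S^-$ have the same definable sets, hence the same $\operatorname{acl}$.

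The set of words defined by an $L$-formula is invariant under finite changes and under shifting. It is therefore *prefix-independent*: adding or deleting a finite prefix does not affect membership.

Lemma 2.1 is due to Brian [Br], and Proposition 2.6 to Brian and Farah [BF]. We give short new proofs. Together they reprove Brian's theorem.

**Lemma 2.1.** $\mathfrak S^+\equiv\mathfrak S^-$.

*Proof.* Ultimately periodic sets are MSO-definable. By (F1) and the Tarski–Vaught test, their classes form an elementary substructure of $\mathfrak S^\pm$. Identify these classes with the periodic subsets of $\mathbb Z$. The reflection $n\mapsto-n$ then conjugates the shift to its inverse. ∎

For $R\subseteq\mathcal P(\omega)^n$, let $R^*$ be its closure under finite changes. We also regard $R^*$ as a subset of $\mathbb B^n$.

**Lemma 2.2.** *Let $\varphi$ be an MSO formula and $R_{\bar a}=\{\bar y:\varphi(\bar y,\bar a)\}$.*

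(a) *Only finitely many sets $R_{\bar a'}^*$ occur for $\bar a'=^*\bar a$.*

(b) *$R_{\bar a}^*$ is $L$-definable over $\operatorname{acl}([\bar a])$.*

*Proof.* Take a Büchi automaton for $\varphi$ with state set $Z$. Let $r(k)\subseteq Z$ be the set of states reachable at time $k$ on inputs $(\bar y,\bar a)$, with $\bar y$ arbitrary. For a fixed function $\delta$,
$$r(k+1)=\delta(r(k),\bar a(k)).$$
Call a sequence in $\mathcal P(Z)$ a *solution* if it obeys this recursion for almost all $k$. Two solutions that agree at a sufficiently late time agree from then on. Hence there are at most $2^{|Z|}$ solutions up to eventual equality. Being a solution is $L$-expressible over $[\bar a]$, so the classes of the fibres of $r$ lie in $\operatorname{acl}([\bar a])$.

Now $\bar y\in R_{\bar a}^*$ if and only if there is $z:\omega\to Z$ such that:

- $z(k)\in r(k)$ for almost all $k$;
- $z$ eventually follows transitions on $(\bar y,\bar a)$;
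- $z$ visits accepting states infinitely often.

Indeed, given such a $z$ and a large $k$, we can change $\bar y$ below $k$ so as to reach $z(k)$. The other direction is immediate.

This criterion proves (b). It also proves (a), since the sequence $r'$ attached to any $\bar a'=^*\bar a$ is a solution, and the criterion depends only on its class. ∎

**Lemma 2.3.** $\operatorname{acl}([\bar a])=\{[t(\bar a)]:t\text{ is an operation}\}$.

*Proof.* By (F2), the right side is an elementary substructure, so it contains the left side. For the other inclusion, apply Lemma 2.2(b) to the singleton $\{t(\bar a)\}$. ∎

Each finite change is itself an operation. So every real whose class lies in $\operatorname{acl}([\bar a])$ has the form $t(\bar a)$.

A *pp formula* is an $L$-formula $\exists\bar z\,(\tau(\bar z,\bar v)=0)$, where $\tau$ is an $L$-term. In either of $\mathfrak S^\pm$, the term $\tau$ lifts to a continuous function of reals. So a pp formula defines the union of the closed sets
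$$\{\bar v:\exists\bar z\ \tau(\bar z,\bar v)\subseteq m\},\qquad m\in\omega.\tag{1}$$

**Lemma 2.4.** *Modulo the common theory of $\mathfrak S^+$ and $\mathfrak S^-$, every $L$-formula is equivalent to a Boolean combination of pp formulas.*

*Proof.* Work in $\mathfrak S^+$. Take a deterministic Muller automaton for the formula, with all states reachable. Suppose a sequence $z$ of states eventually follows the transitions on a word $w$. By prefix-independence, $w$ is accepted if and only if the set $\operatorname{Inf}(z)$ of states visited infinitely often is accepting.

For a set $Y$ of states, let $\pi_Y(w)$ say that some such $z$ eventually stays in $Y$. This is a pp formula. If $Y$ is minimal with $\pi_Y(w)$, then every witness has $\operatorname{Inf}(z)=Y$. So the truth values of the $\pi_Y(w)$ determine whether $w$ is accepted. ∎

**Lemma 2.5.** *Let $\Gamma$ be a complete, finitely satisfiable set of MSO formulas $\varphi(\bar v)$ over a set of real parameters. Suppose that whenever $\exists n\,\psi(n,\bar v)\in\Gamma$, with $n$ a number variable, some $\psi(k,\bar v)$ with $k\in\omega$ is in $\Gamma$. Then $\Gamma$ is realized by the reals $y_j=\{k:(k\in v_j)\in\Gamma\}$.*

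*Proof.* By (F1), each formula is equivalent to a Boolean combination of formulas $\forall m\,\exists n>m\ \chi_q(n,\bar v)$, where $\chi_q$ says that a deterministic automaton is in state $q$ at time $n$. For fixed $n$, this is a Boolean combination of formulas $k\in v_j$, on which $\Gamma$ agrees with truth at $\bar y$. The agreement passes through connectives by completeness, and through number quantifiers by hypothesis. ∎

**Proposition 2.6.** *$\mathfrak S^+$ and $\mathfrak S^-$ are $\aleph_1$-saturated. Hence CH implies* (H).

*Proof.* Regard a countable $L$-type $p$ as a set of MSO formulas. Suppose that $p\cup\{\varphi\wedge\exists n\,\psi(n)\}$ is finitely satisfiable, and let $R_k$ be the set defined by $\varphi\wedge\psi(k)$. By Lemma 2.2(a), with $\{k\}$ among the parameters, there is $m$ such that
$$\bigcup_kR_k\subseteq\bigcup_{k<m}R_k^*.$$
The formulas of $p$ are invariant under finite changes. So if each $R_k$ with $k<m$ were excluded by a finite part of $p$, then $\bigcup_kR_k$ would be too. Thus some $p\cup\{\varphi\wedge\psi(k)\}$ is finitely satisfiable.

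Adding one formula at a time, we can therefore extend $p$ to a set $\Gamma$ as in Lemma 2.5. So $p$ is realized. Finally, elementarily equivalent saturated structures of size $\aleph_1$ are isomorphic. ∎

## 3. The classification

The assertions about ends and parity in the next lemma are from [BF, §3]. The assertion about $K$ extends the arithmetic obstructions of [BF, §5].

**Lemma 3.1.** *The theory of $\mathfrak A_f$ determines $e(f)$ and $K(f)$. Its isomorphism type determines $\operatorname{par}(f)$.*

*Proof.* An element $[X]$ is fixed by $\alpha_f$ if and only if only finitely many edges $n\to f(n)$ join $X$ to its complement. So the atoms of the algebra of fixed elements are the ends, and the theory determines $e(f)$.

Call a fixed element *cyclic* if no such atom lies below it. The cyclic elements are the classes of unions of finite cycles. Call $t\le c$ a *transversal* of a cyclic element $c$ if it is minimal among the elements meeting every nonzero fixed element below $c$. This means that $t$ selects exactly one point from almost every cycle of $c$.

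Let $P$ be ultimately periodic. Choose a finite set $Z$, a map $\delta:Z\to Z$, a point $q_1\in Z$ and a set $F\subseteq Z$ such that $n\in P\iff\delta^{n-1}(q_1)\in F$. Consider the sentence saying that there are a nonzero cyclic $c$, a transversal $t$ of $c$, and disjoint elements $z_q$ with join $c$, such that
$$t\le z_{q_1},\qquad \alpha(z_q)-t\le z_{\delta(q)}\quad(q\in Z),\qquad t\le\alpha\Big(\bigvee_{q\in F}z_q\Big).$$
These conditions say that almost every cycle of $c$ is labelled $q_1,\delta(q_1),\dots$ from its selected point onwards, with last label in $F$. So the sentence holds if and only if infinitely many cycles have length in $P$. Hence the theory determines $K(f)$.

For parity, pair the two ends of each two-sided orbit. Only finitely many ends are unpaired. A set of ends is the set of atoms below some fixed element if and only if it splits only finitely many pairs. A conjugacy identifies the ends of $f$ with those of $g$ and preserves this family of sets.

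If infinitely many $f$-pairs were not $g$-pairs, we could recursively choose a union of $f$-pairs splitting infinitely many $g$-pairs. The same holds with $f$ and $g$ exchanged. So deleting the common pairs leaves a finite set of ends. Its size is congruent modulo 2 to both $\operatorname{par}(f)$ and $\operatorname{par}(g)$. ∎

**Lemma 3.2.** *Suppose $f,g$ are permutations of $\omega$ with only finite cycles, and $K(f)=K(g)$. Then $\mathfrak A_f\equiv\mathfrak A_g$. Under* (H), *$\mathfrak A_f\cong\mathfrak A_g$.*

*Proof.* Fix a metric on $\widehat{\mathbb N}$. We first match the cycles by von Neumann's rearrangement argument. At step $i$, take the first unused cycle of $f$ if $i$ is even, and of $g$ if $i$ is odd. Choose a point of $K(f)$ nearest to its length. Match the cycle with an unused cycle of the other permutation whose length is within $2^{-i}$ of that point.

By compactness, each neighbourhood of $K(f)$ contains the lengths of almost all cycles. So the distance between the matched lengths $m_i$ and $n_i$ tends to zero. Consequently, for each ultimately periodic $P$, we have $m_i\in P\iff n_i\in P$ for almost all $i$.

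Consider the reals
$$a=10^{m_0-1}10^{m_1-1}\cdots,\qquad b=10^{n_0-1}10^{n_1-1}\cdots.$$
Take a deterministic Muller automaton for an $L$-formula in one variable. The *effect* of a finite word records, for each starting state, the final state and the set of states visited. The effect of $10^{m-1}$ is ultimately periodic in $m$. Thus corresponding blocks of $a$ and $b$ eventually have the same effect. By prefix-independence, the automaton accepts both words or neither. Hence $(\mathfrak S^+,[a])\equiv(\mathfrak S^+,[b])$.

We have $\mathfrak A_f\cong(\mathbb B,\rho_a)$, where $\rho_a$ rotates each block of $a$. An element $z$ is a union of blocks if and only if $\sigma(z)-[a]=z-[a]$. Moreover, $\rho_a(x)=y$ if and only if $y-[a]=\sigma(x)-[a]$ and some union of blocks $z$ satisfies
$$z\wedge\sigma^{-1}[a]=x\wedge\sigma^{-1}[a],\qquad z\wedge[a]=y\wedge[a].$$
The same formula defines $\rho_b$ from $[b]$. Both assertions follow. ∎

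**Proof of Theorem A.** Necessity is Lemma 3.1, and CH implies (H) by Proposition 2.6.

For sufficiency, factor $\mathfrak A_f$ into the part given by the finite cycles and the part given by the infinite orbits. The first factor is absent if $K(f)=\emptyset$, and is otherwise handled by Lemma 3.2. Products preserve elementary equivalence, so it remains to treat the second factor.

If $e(f)$ is finite, this factor is a product of $e(f)$ structures $\mathfrak S^\pm$. We have $\mathfrak S^+\equiv\mathfrak S^-$, and (H) gives $\mathfrak S^+\cong\mathfrak S^-$. This settles the finite case.

Let $\mathfrak Z$ be the structure given by infinitely many two-sided orbits. If $e(f)=\infty$, the second factor is the product of $\mathfrak Z$ with $k$ structures $\mathfrak S^\pm$, where $k\equiv\operatorname{par}(f)\pmod2$. Splitting off one orbit gives
$$\mathfrak Z\cong\mathfrak Z\times\mathfrak S^+\times\mathfrak S^-.$$
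So the theory of this factor depends only on the parity of $k$. Under (H), so does its isomorphism type. This proves part 2.

By the Feferman–Vaught theorem [FV], the truth of a given sentence in a product depends only on the numbers of factors satisfying certain sentences, counted up to a finite threshold. Its truth in $\mathfrak Z\times(\mathfrak S^+)^k$ is therefore eventually constant in $k$. It also has period 2, so it is constant. This proves part 1. ∎

## 4. Extending a partial isomorphism generically

We prove Theorem B by a back-and-forth construction of length $\kappa$, in which each required type is realized by forcing. This is in the tradition of gap-filling iterations such as [BFZ]. The difficulty is the chain condition, and the key to it is Lemma 4.3.

Fix $\varepsilon$. Call $\mathfrak S^+$ the *left* structure and $\mathfrak S^\varepsilon$ the *right* structure. A *position* is an elementary bijection $\Phi:A\to B$ from an algebraically closed subset of the left structure to an algebraically closed subset of the right. Every partial elementary map extends to a position between the algebraic closures of its domain and range.

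A *challenge* is a finite tuple $x$ of reals together with a side. We give the definitions for the left side. For the right side, exchange the structures and invert the maps.

An *answer* to $x$ at $\Phi$ is a pair $(y,\Psi)$, where $\Psi\supseteq\Phi$ is a position with domain $\operatorname{acl}(A\cup[x])$ and $y$ is a tuple of reals with $\Psi[x]=[y]$. We allow answers in forcing extensions. By Proposition 2.6, answers exist once $A$ is made countable.

An *event* is a finite Boolean combination of statements about a variable answer $(y,\Psi)$ of the forms
$$\varphi(y,\bar b),\qquad \Psi(c)=[s(y,\bar b)].$$
Here $\varphi$ is an MSO formula, $s$ is an operation, $\bar b$ consists of reals with classes in $B$, and $c\in\operatorname{acl}(A\cup[x])$. An event is *possible* if it holds of some answer.

**Lemma 4.1.** *For any answer $(y,\Psi)$, an event is possible if and only if it holds of $(y',\Psi)$ for some $y'=^*y$. Possibility is absolute.*

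*Proof.* Replace each equation $\Psi(c)=[s(y,\bar b)]$ by $v_c=^*s(y,\bar b)$. The event becomes an MSO formula in $y$ and finitely many variables $v_c$, invariant under finite changes of the $v_c$. Let $R$ be the set it defines.

The event holds of some $(y',\Psi)$ with $y'=^*y$ exactly when $([y],\Psi\bar c)\in R^*$. By Lemma 2.2(b), this is an $L$-statement over $B$. Its truth is determined by $\Phi$ and the type of $([x],\bar c)$ over $A$. So it is the same for all answers in all extensions. ∎

Let $\mathbb Q(\Phi,x)$ be the Boolean algebra of events modulo impossible events. We force with its nonzero elements. Below, $W$ is a transitive model of ZFC containing $\Phi$ and $x$.

**Lemma 4.2.**

(a) *A $W$-generic filter on $\mathbb Q(\Phi,x)$ is the set of events true of a unique answer $(y,\Psi)$, called a generic answer. If $y'=^*y$, then $(y',\Psi)$ is also generic and generates the same extension.*

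(b) *If $\Phi\subseteq\Phi'$ are positions, then $\mathbb Q(\Phi,x)$ is a subalgebra of $\mathbb Q(\Phi',x)$. For an increasing chain of positions, $\mathbb Q(\bigcup_i\Phi_i,x)=\bigcup_i\mathbb Q(\Phi_i,x)$.*

*Proof.* (a) Let $G$ be generic. Any answer satisfying $\exists n\,\psi(n,y,\bar b)$ satisfies some $\psi(k,y,\bar b)$, so these instances are predense below the existential statement. Lemma 2.5 therefore gives a tuple $y$ satisfying exactly the MSO formulas in $G$.

By Lemma 2.3, for each $c$ the equations $\Psi(c)=[s(y,\bar b)]$ form a predense set. Define $\Psi$ by the equations in $G$. Suppose $\theta(\bar c)$ holds on the left. In every answer, equations $\Psi\bar c=[\bar s]$ imply that $\theta([\bar s])$ holds on the right. If the equations are in $G$, this last event is in $G$, and hence is true of $y$. Thus $\Psi$ is well defined and elementary. It extends $\Phi$ and sends $[x]$ to $[y]$, because the corresponding equations hold of all answers.

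Given an equation $\Psi(c)=[s_0]$ in $G$, any other equation $\Psi(c)=[s]$ is equivalent to $s=^*s_0$. So it belongs to $G$ exactly when it is true. Finally, each fixed finite change of $y$ induces an automorphism of $\mathbb Q(\Phi,x)$.

(b) An answer at $\Phi'$ restricts to an answer at $\Phi$. By Lemma 4.1, the two notions of possibility agree. The last assertion holds because an event has finitely many parameters. ∎

**Lemma 4.3.** *Let $x,x'\in W$ be challenges, and let $(y,\Psi)$ be a $W$-generic answer to $x$ at $\Phi$. Every predense $D\subseteq\mathbb Q(\Phi,x')$ in $W$ is predense in $\mathbb Q(\Psi,x')$.*

*Proof.* **Case 1: the challenges are on the same side.** A generic for
$$\mathbb Q(\Phi,x)*\mathbb Q(\dot\Psi,x')$$
gives an answer to the concatenation $xx'$. Send each event of $\mathbb Q(\Phi,xx')$ to the Boolean value that it holds of this answer. This is a homomorphism into the completion of the iteration.

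It is injective. Indeed, by Lemma 4.1 a possible event becomes true after a finite change of the answering reals, and such changes preserve genericity.

Its range is dense. By Lemma 2.3, each real parameter of a second-step event has the form $t(y,\bar b)$. So any condition extends to a condition $(E,F)$ in which $F$ is given by a fixed event for $xx'$. This condition is the Boolean value of $E\wedge F$.

The same argument applies with $x$ and $x'$ exchanged. Since $\mathbb Q(\Phi,x')$ is the first step of that other iteration, it is a regular subalgebra of $\mathbb Q(\Phi,xx')$. Hence every $W[y,\Psi]$-generic answer to $x'$ at $\Psi$ satisfies a member of $D$, as required.

**Case 2: the challenges are on opposite sides.** By symmetry, assume that $x$ is on the left.

*Claim.* Let $\bar c\in\operatorname{dom}\Psi$ and $\bar d\in\mathbb B^W$, and let $\pi$ be a pp formula with $\mathfrak S^\varepsilon\models\pi(\Psi\bar c,\bar d)$. There are an $L$-formula $\theta$ and $\bar a\in A$ such that
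$$\mathfrak S^+\models\theta(\bar c,\bar a),\qquad \mathfrak S^\varepsilon\models\forall\bar v\,\big(\theta(\bar v,\Phi\bar a)\to\pi(\bar v,\bar d)\big).\tag{2}$$

To prove this, write $\Psi\bar c=[\bar s(y)]$, suppressing real parameters from $B$. By (1), $\bar s(y)$ lies in a closed set $C$ coded in $W$, all of whose members in any extension satisfy $\pi(\cdot,\bar d)$. Choose a possible event $E$ that implies $\Psi\bar c=[\bar s(y)]$ and forces $\bar s(y)\in C$.

Suppose the claim fails. Then the type of $\operatorname{acl}(A\cup[x])$ over $A$, transported by $\Phi$, is finitely satisfiable together with $\neg\pi(\bar v,\bar d)$, where $\bar v$ corresponds to $\bar c$. By Proposition 2.6, some collapsing extension of $W$ contains an answer $(y_1,\Psi_1)$ with $\neg\pi(\Psi_1\bar c,\bar d)$. By Lemma 4.1, we may assume that this answer satisfies $E$.

Then $\bar s(y_1)\notin C$. Since $C$ is closed, a finite initial segment $u$ of $\bar s(y_1)$ witnesses this. The event "$E$ holds and $\bar s(y)$ begins with $u$" is possible and forces $\bar s(y)\notin C$. This contradiction proves the claim.

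Now take an answer $(y',\Theta)$ to $x'$ at $\Phi$ that is generic over $W[y,\Psi]$, hence also over $W$. Both $\operatorname{dom}\Psi$ and $\operatorname{ran}\Theta=\operatorname{acl}(B\cup[x'])$ lie in $W$. For $\bar c\in\operatorname{dom}\Psi$, $\bar d\in\operatorname{ran}\Theta$ and any pp formula $\pi$, we have
$$\mathfrak S^\varepsilon\models\pi(\Psi\bar c,\bar d)\iff\mathfrak S^+\models\pi(\bar c,\Theta^{-1}\bar d).$$
For the forward implication, apply $\Theta^{-1}$ to the second statement in (2). For the reverse implication, use the claim for $(y',\Theta)$ with the sides exchanged, and apply $\Psi$.

By Lemma 2.4, $\Psi\cup\Theta$ is a partial elementary map. Extend it to a position $\Xi$ between the algebraic closures. Then $(y',\Xi)$ is an answer to $x'$ at $\Psi$.

Let $F\in\mathbb Q(\Psi,x')$ be nonzero. By Lemma 4.1, $F$ holds of $(y'',\Xi)$ for some $y''=^*y'$. The answer $(y'',\Theta)$ is still $W$-generic, so it satisfies a member of $D$. That member is compatible with $F$. ∎

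## 5. Proof of Theorem B

We run many back-and-forth constructions in one finite support iteration. Each challenge depends on countably many earlier coordinates, but its answer must respect the whole position built so far. We show that deleting coordinates nevertheless yields regular subalgebras. The ccc then follows as it does for the semi-Cohen algebras of [BJZ].

### 5.1. The iteration

The following definitions are made by recursion on $\xi<\kappa$. Each coordinate $\xi$ receives a countable *memory* $M_\xi\subseteq\xi$. A set $S\subseteq\kappa$ is *closed* if $M_\xi\subseteq S$ for all $\xi\in S$. We take each $M_\xi$ to be closed. Unions and initial segments of closed sets are closed, and every countable set lies in a countable closed set.

There are two kinds of coordinates.

- A *start* $\xi$ has a sign $\varepsilon_\xi$ and a finite length. It supplies tuples $a_\xi,b_\xi$ of reals of that length, and a position $\operatorname{acl}([a_\xi])\to\operatorname{acl}([b_\xi])$ for that sign which sends $[a_\xi]$ to $[b_\xi]$. Put $j(\xi)=\xi$.
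- A *move* $\xi$ has a side and belongs to a start $j(\xi)\in M_\xi$. It supplies a single real $x_\xi$ as a challenge on that side.

A *run* on a closed set $S$ consists of $a_\xi,b_\xi$ for $\xi\in S$ and, for each start $j\in S$, a position
$$\Phi_S^j:\operatorname{acl}\{[a_\xi]:\xi\in S,\ j(\xi)=j\}\to\operatorname{acl}\{[b_\xi]:\xi\in S,\ j(\xi)=j\}$$
which sends each $[a_\xi]$ to $[b_\xi]$. The run must extend the data supplied at starts. At a move, $x_\xi$ must be $a_\xi$ or $b_\xi$ according to its side, and we call the other real $y_\xi$. Runs restrict to closed subsets.

A *basic event on $S$* is a finite Boolean combination of statements
$$\varphi(\bar a),\qquad\varphi(\bar b),\qquad\Phi^j[t(\bar a)]=[s(\bar b)].$$
Here $\varphi$ is an MSO formula, $t$ and $s$ are operations, and $\bar a,\bar b$ list the reals at finitely many coordinates of $S$ belonging to a start $j\in S$. By Lemma 2.3, a run is determined by its true basic events.

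The data supplied at $\xi$ are computed by a ground-model Borel function from the set of true basic events on $M_\xi$. At a start, the output is read as a code for the two tuples and the position. The position is coded by the set of pairs $(t,s)$ such that $[t(a_\xi)]\mapsto[s(b_\xi)]$. Invalid codes are replaced by a fixed valid code, which exists by Lemma 2.1.

The memory, the Borel function and the discrete data of a coordinate form its *instruction*. There are $\kappa^{\aleph_0}=\kappa$ possible instructions. Each has bounded memory, since $\operatorname{cf}\kappa>\omega$. By the usual bookkeeping, we arrange that every instruction occurs.

For closed $S$, let $\mathbb P_S$ be the finite support iteration along $S$ defined as follows. At a start, it uses the supplied data and does no forcing. At a move $\xi$, it adds a generic answer with
$$\mathbb Q(\Phi^{j(\xi)}_{S\cap\xi},x_\xi).$$
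At limits, we take unions of positions. This produces a *generic run* on $S$. Write $V_S$ for the resulting extension.

The Boolean values of basic events are dense in the completion of $\mathbb P_S$. This follows by induction along $S$. At a move, Lemma 2.3 expresses the parameters of an event through operations on reals of the run, and we strengthen the earlier condition to decide these expressions. Conversely, once the earlier run is fixed, a basic event becomes an event for the next iterand.

We may therefore identify $\mathbb P_S$ with the algebra of basic events on $S$ modulo *null* events, those with Boolean value zero. In particular, $|\mathbb P_S|\le|S|+\aleph_0$.

### 5.2. Deleting coordinates

**Lemma 5.1.** *If $S\subseteq T$ are closed, the identity on basic events induces a complete embedding $\mathbb P_S\to\mathbb P_T$. Equivalently, non-null events on $S$ remain non-null on $T$, and generic runs on $T$ restrict to generic runs on $S$.*

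*Proof.* We use induction on the least ordinal $\delta$ with $T\subseteq\delta$. The case $\delta=0$ is trivial.

**Limit case.** Basic events have finite support, so the map is an embedding by induction. Let $E\in\mathbb P_T$ be nonzero. Choose $\beta<\delta$ with $E\in\mathbb P_{T\cap\beta}$, and choose a reduction $E_0\in\mathbb P_{S\cap\beta}$ of $E$. We show, by induction on $\gamma\in[\beta,\delta]$, that every nonzero $F\le E_0$ in $\mathbb P_{S\cap\gamma}$ is compatible with $E$.

Only the case $\gamma=\zeta+1$ with $\zeta\in S$ needs an argument. Suppose $\zeta$ is a move. Choose a nonzero $F_0\le E_0$ in $\mathbb P_{S\cap\zeta}$ which forces that $F$ is possible at step $\zeta$. Take a generic run on $T\cap\zeta$ satisfying $F_0\wedge E$. Its restriction to $S\cap\zeta$ is generic, so $F$ is possible at $\Phi^{j(\zeta)}_{S\cap\zeta}$. By Lemma 4.2(b), it is possible at $\Phi^{j(\zeta)}_{T\cap\zeta}$. Thus $F\wedge E\ne0$. If $\zeta$ is a start, use the same argument with $F_0$ forcing $F$.

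Hence $E_0$ is a reduction of $E$ to $\mathbb P_S$.

**Successor case, $\delta=\zeta+1$.** If $\zeta\notin S$ or $\zeta$ is a start, the induction hypothesis suffices. So suppose that $\zeta\in S$ is a move. We first draw a consequence of the induction hypothesis.

*Claim.* Let $U$ and $U^+=U\cup\{\eta\}$ be closed subsets of $\zeta$, where $\eta\notin U$ is a move. In a generic run on $U^+$, the pair $(y_\eta,\Phi^{j(\eta)}_{U^+})$ is a $V_U$-generic answer to $x_\eta$ at $\Phi^{j(\eta)}_U$.

Here $U$ may contain coordinates above $\eta$. To prove the claim, compare $\mathbb P_{U^+}$ with
$$\mathbb R=\mathbb P_U*\mathbb Q(\Phi_U^{j(\eta)},x_\eta).$$
This is defined because $M_\eta\subseteq U$. Both forcings produce a run on $U^+$, and the basic events on $U^+$ are dense in both. It suffices to show that they have the same null events.

Suppose $E$ holds in a $\mathbb P_{U^+}$-generic run. By induction, the restriction to $U$ is generic. The run itself gives an answer showing that $E$ is possible over this restriction. So $E$ is non-null in $\mathbb R$.

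Conversely, suppose that a nonzero $F\in\mathbb P_U$ forces that $E$ is possible. By induction, there is a $\mathbb P_{U^+}$-generic run satisfying $F$, and its restriction to $U$ is generic. By Lemma 4.1, a finite change of $y_\eta$ makes $E$ true.

The changed run is still $\mathbb P_{U^+}$-generic. At stage $\eta$, the change preserves genericity, the extension and the position, by Lemma 4.2(a). Since $U$ is closed, no later instruction in $U^+$ reads coordinate $\eta$. So the rest of the iteration is unchanged. Thus $E$ is non-null in $\mathbb P_{U^+}$, and the claim is proved.

Put $S'=S\cap\zeta$, $T'=T\cap\zeta$ and $j=j(\zeta)$. By induction and Lemma 4.2(b), non-null events on $S$ remain non-null on $T$. To see that generic runs restrict to generic runs, fix a generic run on $T'$ and a predense set
$$D\subseteq\mathbb Q(\Phi^j_{S'},x_\zeta),\qquad D\in V_{S'}.$$
We must show that $D$ is predense in $\mathbb Q(\Phi^j_{T'},x_\zeta)$.

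The closed sets $U_\eta=S'\cup(T'\cap\eta)$, for $\eta\le\zeta$, increase continuously from $S'$ to $T'$. By induction, the run restricts to a generic run on each of them. We show by induction on $\eta$ that $D$ is predense in $\mathbb Q(\Phi^j_{U_\eta},x_\zeta)$.

Limit steps follow from Lemma 4.2(b). At a successor step, the position changes only if $\eta\in T'\setminus S'$ is a move belonging to $j$. In that case $x_\eta$, $x_\zeta$ and $D$ all lie in $W=V_{U_\eta}$. By the claim, the new position comes from a $W$-generic answer to $x_\eta$. Lemma 4.3 shows that $D$ remains predense. ∎

### 5.3. The final model

**The ccc.** Let $\mathcal A$ be a maximal antichain in $\mathbb P_\kappa$. For countable closed $S$, the algebra $\mathbb P_S$ is countable. Closing off in $\omega$ steps, we find a countable closed $S$ such that each nonzero element of $\mathbb P_S$ is compatible with a member of $\mathcal A\cap\mathbb P_S$. By Lemma 5.1, $\mathcal A\cap\mathbb P_S$ is maximal in $\mathbb P_\kappa$. It therefore equals $\mathcal A$, and so $\mathcal A$ is countable.

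**The continuum.** Since $\mathbb P_\kappa$ is ccc and has size at most $\kappa=\kappa^{\aleph_0}$, it forces $2^{\aleph_0}\le\kappa$. There are $\kappa$ moves, and at each of them both $0\in y_\xi$ and $0\notin y_\xi$ are possible. By finite support, these bits are generic for adding $\kappa$ Cohen reals. Hence $2^{\aleph_0}=\kappa$.

**The principle (H).** By the ccc, each real in the extension is a ground-model Borel function of the true basic events on a countable closed set. By the bookkeeping, each real therefore occurs as a challenge on each side for each start. So every $\Phi^j_\kappa$ is an isomorphism from $\mathfrak S^+$ onto $\mathfrak S^{\varepsilon_j}$.

Suppose that $(\mathfrak S^+,\bar a)\equiv(\mathfrak S^\varepsilon,\bar b)$ in the extension. Extend $\bar a\mapsto\bar b$ to a position between the algebraic closures. This position is coded by a real, so some start $j$ of sign $\varepsilon$ supplies it. Then $\Phi^j_\kappa$ is the required isomorphism. ∎

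## 6. Proof of Theorem C

Assume $\mathsf{MA}_{\aleph_1}$, and suppose that $\Phi:\mathfrak S^+\to\mathfrak S^-$ is an isomorphism.

Partition $\omega$ into consecutive intervals $I_n$ of length $2^n$, and let $a\in\mathbb B$ be the class of the set of their left endpoints. Identify $I_n$ with $\{0,1\}^n$. Each $r\in2^\omega$ gives a transversal $c_r(n)=r{\restriction}n$ of the intervals. These transversals are pairwise eventually different.

The formula $\alpha(z)-a=z-a$ defines the unions of intervals. Transversals are then definable as in Lemma 3.1. Let $\chi(c,x,x')$ say that there are unions of intervals $u,u'$ with
$$u\wedge c=x\wedge c,\qquad u'\wedge c=x'\wedge c,\qquad\alpha(u)\wedge a=u'\wedge a.$$
For a transversal $c$, this means that $c(n)\in x\iff c(n+1)\in x'$ for almost all $n$. For every $x$, there is a single $x'$ such that $\chi(c_r,x,x')$ holds for all $r$: take the set of immediate successors of nodes in $x$.

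In $(\mathfrak S^-,\Phi a)$, the same formulas refer to the intervals $J_k$ whose *right* endpoints represent $\Phi a$. The images of the $c_r$ give an uncountable, pairwise eventually different family $\mathcal D\subseteq\prod_kJ_k$. For every $x\subseteq\omega$ there is $x'\subseteq\omega$ such that, for each $d\in\mathcal D$,
$$d(k+1)\in x\iff d(k)\in x'\qquad\text{for almost all }k.\tag{3}$$

For $X\subseteq\mathcal D$, let $G_X$ be the graph on $\omega$ that joins $d(k)$ to $d'(k)$ whenever $d,d'\in X$ first differ at $k$. Consider the poset of finite $X\subseteq\mathcal D$ for which $G_X$ has maximum degree at most 2, ordered by reverse inclusion.

This poset is $\sigma$-linked. Assign to a condition $X$ a number $m$ such that its members take distinct values at every $k\ge m$, together with the set $\{d{\restriction}(m+1):d\in X\}$. Suppose $X$ and $X'$ have the same assigned data. Up to level $m$, the graph $G_{X\cup X'}$ equals $G_X$. Each edge at a later level comes from a pair $d\in X$, $d'\in X'$ with the same restriction to $m+1$. Such pairs form a matching, and each vertex at that level is the value of at most one member of $X$ and one member of $X'$. So $X\cup X'$ is a condition.

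By $\mathsf{MA}_{\aleph_1}$, uncountably many singletons form a centred family. Thus there is an uncountable $X\subseteq\mathcal D$ such that $G_X$ has maximum degree at most 2. Colour $G_X$ properly with three colours, and apply (3) to each colour class. For some $m$, uncountably many $d\in X$ satisfy all three equivalences for every $k\ge m$.

Two of these, say $d$ and $d'$, first differ at some $k+1>m$. Since $d(k)=d'(k)$, the points $d(k+1)$ and $d'(k+1)$ have the same colour by (3). But they are adjacent in $G_X$, a contradiction. ∎
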